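\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{A short proof of the vertex-Ramsey threshold\\ for randomly perturbed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $(H_1,\ldots,H_r)$ vertex-Ramsey if every $r$-colouring of its vertices produces, for some $j$, a copy of $H_j$ in colour $j$. Calbet, Falgas-Ravry and Hyde recently found the threshold at which adding random edges gives this property to every graph of a prescribed density. Their proof uses the regularity lemma and two extensions of Kreuter's vertex-Ramsey theorem for $G(n,p)$.

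We give a short proof of their theorem, for all $r\geq 2$ and all $H_1,\ldots,H_r$, that assumes none of these results. It relies only on Tur\'an's theorem, supersaturation and Janson's inequality.
\end{abstract}

\section{Introduction}

Let $r\geq 2$ and let $\mathbf H=(H_1,\ldots,H_r)$ be a tuple of graphs. We call a graph $G$ \emph{$\mathbf H$ vertex-Ramsey}, and write $G\to(\mathbf H)_v$, if for every colouring of $V(G)$ with colours from $[r]=\{1,\ldots,r\}$ there is some $j$ such that $G$ has a copy of $H_j$ with all its vertices in colour $j$. In this paper all graphs and subgraphs have at least one vertex.

For the binomial random graph $G(n,p)$, the threshold for this property was found by {\L}uczak, Ruci\'nski and Voigt~\cite{lrv} when $H_1=\cdots=H_r$, and by Kreuter~\cite{kreuter} in general. Kreuter showed that it lies at $n^{-1/\beta(\mathbf H)}$, where $\beta$ is the following parameter.

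\begin{definition}
The \emph{$1$-density} $m_1(F)$ of a graph $F$ is the maximum of $e(J)/(v(J)-1)$ over all $J\subseteq F$ with $v(J)\geq 2$, and $m_1(K_1):=0$. For a tuple $\mathbf F=(F_1,\ldots,F_r)$, renumbered so that $m_1(F_1)\geq\cdots\geq m_1(F_r)$, put
\[
\beta(\mathbf F):=\max_{J\subseteq F_1}\frac{m_1(F_2)+e(J)}{v(J)}.
\]
For finite non-empty families of graphs $\mathcal F_1,\ldots,\mathcal F_r$, let $\beta(\mathcal F_1,\ldots,\mathcal F_r)$ be the least value of $\beta(\mathbf F)$ over $\mathbf F\in\mathcal F_1\times\cdots\times\mathcal F_r$.
\end{definition}
\noindent Ties in the renumbering do not matter, since the maximum equals $m_1(F_2)$ when $m_1(F_1)=m_1(F_2)$.

In the randomly perturbed model of Bohman, Frieze and Martin~\cite{bfm}, the edges of $G(n,p)$ are added to a dense graph $G_n$ on $[n]$. The \emph{density} of $G_n$ is $e(G_n)/\binom n2$.

\begin{definition}
A function $p(n;\mathbf H,d)$ is a \emph{perturbed vertex-Ramsey threshold} for $\mathbf H$ at density $d$ if the following hold with probability $1-o(1)$.
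\begin{enumerate}[(i)]
\item For some sequence $(G_n)$ of graphs of density at least $d$, we have $G_n\cup G(n,q)\not\to(\mathbf H)_v$ whenever $q=o(p(n;\mathbf H,d))$.
\item For every such sequence, we have $G_n\cup G(n,q)\to(\mathbf H)_v$ whenever $q=\omega(p(n;\mathbf H,d))$.
\end{enumerate}
If all sufficiently large graphs of density at least $d$ are $\mathbf H$ vertex-Ramsey, the threshold is defined to be $0$. Accordingly we set $n^{-1/0}:=0$.
\end{definition}
\noindent Parts (i) and (ii) are called the \emph{$0$-statement} and the \emph{$1$-statement}.

Krivelevich, Sudakov and Tetali~\cite{kst} determined this threshold for $\mathbf H=(K_1,H)$, where the property is simply that of containing $H$. Das, Morris and Treglown~\cite{dmt} did so for $\mathbf H=(K_t,H)$ and asked about arbitrary pairs. Calbet, Falgas-Ravry and Hyde~\cite{cfh} then solved the problem for all tuples. Their answer uses the next notion, a form of which appears in~\cite[Section 4]{dmt}.

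\begin{definition}
A \emph{$k$-partite certificate of $H$-freeness} is a $k$-tuple $(\mathcal F_1,\ldots,\mathcal F_k)$ of families of subgraphs of $H$ with the following property: for every partition $V(H)=W_1\sqcup\cdots\sqcup W_k$, with empty parts allowed, some non-empty part $W_i$ satisfies $H[W_i]\in\mathcal F_i$. We put
\begin{equation}\label{eq:beta}
\beta(\mathbf H;k):=\max\ \min_{i\in[k]}\ \beta(\mathcal F_{1,i},\ldots,\mathcal F_{r,i}),
\end{equation}
where the maximum is over all choices of a certificate $(\mathcal F_{j,1},\ldots,\mathcal F_{j,k})$ of $H_j$-freeness for each $j\in[r]$.
\end{definition}
\noindent As in the proofs in~\cite{cfh}, the graph with no vertices is not admitted to a certificate. Every family in a certificate contains $H$ itself, so $\beta(\mathbf H;k)$ is a well-defined non-negative rational number.

\begin{theorem}[Calbet, Falgas-Ravry and Hyde~{\cite[Theorem 1.18]{cfh}}]\label{thm:main}
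For every $r\geq 2$, every $r$-tuple of graphs $\mathbf H$, every $k\geq 2$ and every $d$ with $\frac{k-2}{k-1}<d\leq\frac{k-1}{k}$,
\[
p(n;\mathbf H,d)=n^{-1/\beta(\mathbf H;k)}.
\]
\end{theorem}

\subsection{Contributions of this paper}

We give a simpler proof of Theorem~\ref{thm:main}, in the following explicit form. Let $T_k(n)$ be the $k$-partite Tur\'an graph on $[n]$.

\begin{theorem}\label{thm:explicit}
Let $b=\beta(\mathbf H;k)$.
\begin{enumerate}[(i)]
\item If $b>0$ and $np^b\to 0$, then $T_k(n)\cup G(n,p)\not\to(\mathbf H)_v$ with probability $1-o(1)$.
\item If $p>0$, $np^b\to\infty$ and each $G_n$ has density at least a fixed $d>\frac{k-2}{k-1}$, then $G_n\cup G(n,p)\to(\mathbf H)_v$ with probability $1-o(1)$.
\end{enumerate}
\end{theorem}

\noindent Since $T_k(n)$ has density at least $\frac{k-1}{k}$, this gives Theorem~\ref{thm:main} when $b>0$. When $b=0$, apply (ii) with $p=n^{-3}$. As $G(n,n^{-3})$ has no edges with probability $1-o(1)$, all sufficiently large graphs of density at least $d$ are $\mathbf H$ vertex-Ramsey, as required.

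The $1$-statement is proved in~\cite{cfh} by running an embedding algorithm on regular pairs and taking a union bound over its possible histories. That union bound needs a robust form of Kreuter's theorem with very small failure probability, whose proof draws on estimates from~\cite{dmt}. We show instead that monochromatic copies can be found inside a member of \emph{any} given set of tuples of positive density. This property passes to products by Markov's inequality, so a failure probability of $o(1)$ is enough. One application to the copies of a complete $k$-partite graph in $G_n$ then finishes the proof. The regularity lemma, the algorithm and the union bound over histories all disappear.

The $0$-statement in~\cite{cfh} rests on a version of Kreuter's theorem for families, which is sketched in~\cite[Proposition 2.1]{dmt} with the details referred to~\cite{kreuter}. We prove this version in full. Every Ramsey graph turns out to contain a subgraph $Y$ with $e(Y)\geq b\,v(Y)$ from a class that has only exponentially many graphs of each order. The first moment is then a geometric series, and there is no need to stop an exploration after $\log n$ steps and treat large outcomes separately.

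Several ingredients are borrowed. Certificates, and the way they enter Sections~\ref{sec:turan} and~\ref{sec:general}, come from~\cite{cfh,dmt}. Finding disjoint copies of $F_1$ first, and then taking a union bound over colourings of these copies only, is Kreuter's idea; for the disjoint copies see also~\cite[Theorem 3.29]{jlr}. Passing to a minimal collection of copies and exploring it with a potential function are also due to Kreuter, whose argument we know through the account in~\cite{dmt}. The rule by which we explore is the vertex analogue of that of Kuperwasser, Samotij and Wigderson~\cite{ksw}.

\subsection{Notation}

We write $v(G)$ and $e(G)$ for the numbers of vertices and edges of $G$. Two graphs \emph{meet} if they share a vertex. An \emph{embedding} of $F$ in $G$ is an injection $V(F)\to V(G)$ that maps edges to edges, and we record it as a tuple of vertices of $G$. Unless stated otherwise, a \emph{colouring} is an $r$-colouring of vertices. We abbreviate `with probability $1-o(1)$' to \emph{w.h.p.}

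\section{Tools and useful results}

We quote three classical results.

\begin{theorem}[Tur\'an~\cite{turan}]\label{thm:turan}
A graph with $z$ vertices and $m$ edges has an independent set of size at least $z^2/(z+2m)$.
\end{theorem}

\begin{theorem}[Erd\H{o}s and Simonovits~\cite{es}]\label{thm:supersat}
For every $k$-partite graph $K$ and every $d>\frac{k-2}{k-1}$ there is $\delta>0$ such that, for large $n$, every $n$-vertex graph of density at least $d$ admits at least $\delta n^{v(K)}$ embeddings of $K$.
\end{theorem}

\begin{theorem}[Janson's inequality, see~{\cite[Theorem 2.14]{jlr}}]\label{thm:janson}
Fix a list of subgraphs of $K_N$, each with at least one edge. Let $\mu$ be the expected number of them present in $G(N,q)$. Let $\Delta$ be the expected number of ordered pairs of them, not necessarily distinct, that are present and share an edge. Then the probability that none is present is at most $\exp(-\mu^2/(2\Delta))$.
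\end{theorem}

We also use the usual estimate for overlaps. Suppose that the list consists of $\Theta(N^h)$ labelled copies of a fixed $h$-vertex graph $F$, so that $\mu=\Theta(N^hq^{e(F)})$. For $J\subseteq F$, the expected number of ordered pairs that are present and intersect in a copy of $J$ is
\begin{equation}\label{eq:overlap}
O\big(N^{2h-v(J)}q^{2e(F)-e(J)}\big)=O\Big(\frac{\mu^2}{N^{v(J)}q^{e(J)}}\Big).
\end{equation}

\subsection{A 0-statement for families}

Say that a graph is \emph{Ramsey for $(\mathcal F_1,\ldots,\mathcal F_r)$} if every colouring has, for some $j$, a copy of a member of $\mathcal F_j$ in colour $j$.

\begin{proposition}\label{prop:zero}
Let $\mathcal F_1,\ldots,\mathcal F_r$ be finite non-empty families of graphs, and let $b$ be rational with $0<b\leq\beta(\mathcal F_1,\ldots,\mathcal F_r)$. There are a constant $C$ and a class of graphs $\mathcal Y$ such that
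\begin{enumerate}[(a)]
\item $e(Y)\geq b\,v(Y)$ for all $Y\in\mathcal Y$;
\item for each $v$, the class $\mathcal Y$ has at most $C^v$ graphs of order $v$, up to isomorphism;
\item every graph that is Ramsey for $(\mathcal F_1,\ldots,\mathcal F_r)$ contains a member of $\mathcal Y$.
\end{enumerate}
Consequently, if $np^b\to0$, then w.h.p.\ $G(n,p)$ is not Ramsey for $(\mathcal F_1,\ldots,\mathcal F_r)$.
\end{proposition}

\begin{proof}
The last sentence follows from (a)--(c), since the expected number of copies of members of $\mathcal Y$ in $G(n,p)$ is at most $\sum_{v\geq1}(Cnp^b)^v=o(1)$. To construct $\mathcal Y$, let $h$ be the largest order of a graph in the families, and put
\[
\lambda(X):=b\,v(X)-e(X).
\]

\medskip\noindent\emph{Passing to minimal subgraphs.}
Pick $F_j^*\in\mathcal F_j$ of least $1$-density, renumber so that $m_1(F_1^*)\geq\cdots\geq m_1(F_r^*)$, and let $a:=\min\{b,m_1(F_2^*)\}$. Every $F\in\mathcal F_1$ has a subgraph $A$ with
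\begin{equation}\label{eq:A}
v(A)\geq2\quad\text{and}\quad\lambda(A)\leq a.
\end{equation}
Indeed, if $a=b$ this follows from $m_1(F)\geq b$. If $a<b$ it follows from $\beta(F,F_2^*,\ldots,F_r^*)\geq b$ and $\lambda(K_1)=b>a$. When $a=0$ these finitely many subgraphs can serve as $\mathcal Y$, as one sees by giving every vertex colour $1$. So assume $a>0$. Then every $F\in\mathcal F_2$ has a subgraph $B$ with
\begin{equation}\label{eq:B}
v(B)\geq 2\quad\text{and}\quad e(B)\geq a(v(B)-1).
\end{equation}
Choose each $A$ and each $B$ to be minimal under inclusion. Then
\begin{equation}\label{eq:minimal}
\lambda(J)\geq a\ \text{ for all }J\subsetneq A,\qquad e(J)\leq a(v(J)-1)\ \text{ for all }J\subsetneq B,
\end{equation}
and both inequalities are strict when $v(J)\geq2$. Taking $J=B-u$ shows that every vertex $u$ of $B$ has degree at least $a$ in $B$.

\medskip\noindent\emph{Passing to a minimal collection of copies.}
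Let $G$ be Ramsey for the families, and use only colours $1$ (red) and $2$ (blue). There are collections $\mathcal A$ and $\mathcal B$ of copies in $G$ of the graphs $A$ and $B$, respectively, such that every red/blue colouring has a red member of $\mathcal A$ or a blue member of $\mathcal B$. Choose them with $|\mathcal A|+|\mathcal B|$ least. Call their members \emph{pieces}, and let $\Gamma$ be the union of the pieces. We record three properties.
\begin{enumerate}[(P1)]
\item \emph{For every piece and every vertex $u$ of it, some piece from the other collection meets it only in $u$. In particular $\mathcal A$ covers $V(\Gamma)$.}

Say the piece is $A\in\mathcal A$; the other case is symmetric. Some colouring has no red member of $\mathcal A\setminus\{A\}$ and no blue member of $\mathcal B$, and $A$ must be red in it. Recolouring $u$ leaves no red member of $\mathcal A$, so it creates a blue member of $\mathcal B$. This meets $A$ only in $u$.

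\item \emph{For every $X\subsetneq\Gamma$, some piece meets $X$ and is not contained in $X$.}

Otherwise the pieces split into two non-empty classes, those contained in $X$ and those disjoint from $X$. By minimality each class can be coloured with no red member of $\mathcal A$ and no blue member of $\mathcal B$, and the two colourings combine.

\item \emph{If $A\in\mathcal A$ meets $X\subseteq\Gamma$ and $A\not\subseteq X$, then $\lambda(X\cup A)\leq\lambda(X)$, strictly if $A$ and $X$ share at least two vertices.}

This follows from~\eqref{eq:A},~\eqref{eq:minimal} and $\lambda(X\cup A)=\lambda(X)+\lambda(A)-\lambda(X\cap A)$.
\end{enumerate}
Given $\mathcal C\subseteq\mathcal A$, group its members by the transitive closure of the relation `meets', and call the union of each group a \emph{cluster} of $\mathcal C$. The clusters are vertex-disjoint. Building a cluster $Q$ one piece at a time and using (P3), we see that $\lambda(Q)\leq a$.

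\begin{claim}\label{claim:dense}
$\lambda(\Gamma)\leq0$.
\end{claim}
\begin{proof}
Let $\mathcal C\subseteq\mathcal A$ be a minimal cover of $V(\Gamma)$, with union $U$ and with $t$ clusters. Then $\lambda(U)\leq at$. Call a vertex \emph{private} if it lies in only one member of $\mathcal C$. Every member has a private vertex, by minimality, and a member that forms a cluster by itself has at least two. So there are at least $2t$ private vertices.

Let $u$ be a private vertex of $A\in\mathcal C$. By (P1), some $B\in\mathcal B$ meets $A$ only in $u$. The edges of $B$ at $u$ number at least $a$, and none of them lies in $U$. Hence $\Gamma$ has at least $\frac12\cdot 2t\cdot a=at$ edges outside $U$, and $\lambda(\Gamma)\leq\lambda(U)-at\leq0$.
\end{proof}

\begin{claim}\label{claim:extend}
For every $X\subsetneq\Gamma$ there is $P\subseteq\Gamma$ with $P\not\subseteq X$ and $v(P)\leq h^2$ such that $P$ meets $X$ and $\lambda(X\cup P)\leq\lambda(X)$, strictly if $P$ and $X$ share at least two vertices.
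\end{claim}
\begin{proof}
By (P3) we may assume that every member of $\mathcal A$ that meets $X$ is contained in $X$. By (P2), some $B\in\mathcal B$ meets $X$ with $B\not\subseteq X$. If $V(B)\subseteq V(X)$, then $P=B$ adds an edge and no vertex, and we are done.

Otherwise choose, for each $u\in V(B)\setminus V(X)$, a member of $\mathcal A$ containing $u$. The chosen pieces are disjoint from $X$. Let $Q_1,\ldots,Q_t$ be their clusters, put $Q_0:=X$, and let $P:=B\cup Q_1\cup\cdots\cup Q_t$. The sets $V(Q_i)$ divide $B$ into $t+1$ proper induced subgraphs $B_0,\ldots,B_t$. By~\eqref{eq:B} and~\eqref{eq:minimal}, the number of edges of $B$ joining different $Q_i$ is
\[
e(B)-\sum_{i=0}^te(B_i)\geq a(v(B)-1)-a\sum_{i=0}^t(v(B_i)-1)=at,
\]
with strict inequality if $v(B_0)\geq2$. So $\lambda(X\cup P)\leq\lambda(X)+\sum_{i=1}^t\lambda(Q_i)-at\leq\lambda(X)$, again strictly if $v(B_0)\geq 2$. Finally, $V(P)\cap V(X)=V(B_0)$ and $v(P)\leq h^2$.
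\end{proof}

\noindent\emph{The class $\mathcal Y$.}
Start with a single vertex $X$ of $\Gamma$. While $\lambda(X)>0$, we have $X\neq\Gamma$ by Claim~\ref{claim:dense}, and we enlarge $X$ using Claim~\ref{claim:extend}. The process ends with a graph $Y\subseteq G$ satisfying $\lambda(Y)\leq0$.

Write $b=b_1/b_2$ with $b_1,b_2\in\mathbb N$. The value of $\lambda$ starts at $b_1/b_2$ and is always a multiple of $1/b_2$, so it drops in at most $b_1$ steps. These steps add at most $D:=b_1h^4$ edges in total. Every other step attaches a graph of order at most $h^2$ at a single vertex. Thus deleting at most $D$ edges from $Y$ leaves no cycle longer than $h^2$. Let $\mathcal Y$ be the class of all graphs with this last property and with $\lambda\leq0$. Then (a) and (c) hold.

For (b), take a depth-first search forest of a $v$-vertex graph with no cycle longer than $h^2$. Every edge of the graph joins a vertex to one of its $h^2$ nearest ancestors. There are at most $4^v$ unlabelled rooted forests of order $v$, and hence at most $4^v2^{h^2v}$ such graphs. The deleted edges can be restored in at most $v^{2D}\leq 4^{Dv}$ ways, which gives (b).
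\end{proof}

\subsection{A density version of the 1-statement}

Fix $h\in\mathbb N$ and put $\ell:=rh^2$. Let $R$ be a coloured graph on $[n]$. We say that $x\in[n]^\ell$ \emph{realises} $\mathbf F=(F_1,\ldots,F_r)$ in $R$ if, for some $j$, there is a copy of $F_j$ in colour $j$ in $R$ whose vertices are all entries of $x$.

\begin{proposition}\label{prop:one}
Fix $\delta>0$, $b\geq 0$ and an $r$-tuple $\mathbf F$ of graphs of order at most $h$ with $\beta(\mathbf F)\leq b$. Suppose that $p>0$ and $np^b\to\infty$, and let $\mathcal D\subseteq[n]^\ell$ satisfy $|\mathcal D|\geq\delta n^\ell$. Then w.h.p., for every colouring, some $x\in\mathcal D$ realises $\mathbf F$ in $G(n,p)$. The failure probability is $o(1)$ uniformly in $\mathcal D$.
\end{proposition}

\begin{proof}
Renumber so that $m_1(F_1)\geq\cdots\geq m_1(F_r)$, and let $a:=m_1(F_2)\leq b$. Then
\[
e(J)\leq b\,v(J)-a\ \text{ for }J\subseteq F_1,\qquad e(J)\leq a(v(J)-1)\ \text{ for }J\subseteq F_j,\ j\geq2.
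\]
Adding isolated vertices preserves these inequalities, so we may assume that each $F_j$ has exactly $h$ vertices. Put $q:=p/2$. We may couple so that $G(n,p)\supseteq R_1\cup R_2$, where $R_1$ and $R_2$ are independent copies of $G(n,q)$. Let $w:=nq^b$ and $s:=\lceil\sqrt w\,q^{-a}\rceil$. Both tend to infinity, and
\begin{align}
n^{v(J)}q^{e(J)}&\geq w^{v(J)}q^{-a}=\omega(s)&&\text{for }J\subseteq F_1,\label{eq:first}\\
s^{v(J)}q^{e(J)}&\geq s(sq^a)^{v(J)-1}=\omega(s)&&\text{for }J\subseteq F_j,\ j\geq 2,\ v(J)\geq2.\label{eq:second}
\end{align}

\medskip\noindent\emph{Step 1: disjoint copies of $F_1$.}
Let $Z$ count the embeddings of $F_1$ in $R_1$, and let $\mu:=\mathbb EZ$. Let $W$ count the ordered pairs of embeddings, not necessarily distinct, that share a vertex. By~\eqref{eq:overlap} and~\eqref{eq:first}, $\operatorname{Var}Z\leq\mathbb EW=o(\mu^2/s)$. So w.h.p.\ $Z\geq\mu/2$ and $W\leq\mu^2/(4s)$. Theorem~\ref{thm:turan}, applied to the intersection graph of the embeddings, then gives at least $Z^2/W\geq s$ vertex-disjoint embeddings.

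\medskip\noindent\emph{Step 2: the copies sample $\mathcal D$ fairly.}
Condition on the existence of $s$ disjoint embeddings, and choose a sequence $y_1,\ldots,y_s\in[n]^h$ of disjoint embeddings uniformly at random. Call the $y_i$ \emph{blocks}. By symmetry under permutations of $[n]$, their concatenation is a uniformly random sequence of $hs$ distinct vertices.

Let $L:=rh$. For a sequence $I=(i_1,\ldots,i_L)$ of distinct elements of $[s]$, put $y_I:=(y_{i_1},\ldots,y_{i_L})\in[n]^\ell$, and call $I$ \emph{good} if $y_I\in\mathcal D$. Write $\rho:=|\mathcal D|/n^\ell\geq\delta$. Each $I$ is good with probability $\rho+O(1/n)$, and two disjoint sequences are both good with probability $\rho^2+O(1/n)$. Only an $O(1/s)$ proportion of pairs of sequences are not disjoint. By Chebyshev's inequality, w.h.p.\ there are at least $\delta s^L/2$ good sequences. Fix $R_1$ and blocks for which this holds, and let $S$ be the set of the $hs$ vertices in the blocks.

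\medskip\noindent\emph{Step 3: a union bound over colourings of $S$.}
Fix a colouring of $S$. If some good $y_I$ has a block entirely in colour $1$, then $y_I$ realises $\mathbf F$. Otherwise each of the $rh$ blocks of each good $y_I$ has a vertex of another colour. Then $y_I$ contains $h$ vertices, from distinct blocks, that share a colour other than $1$. A given $h$-set arises in this way from only $O(s^{L-h})$ sequences $I$. So for some $j\geq2$ there are $\Omega(s^h)$ subsets of $S$ of size $h$ and colour $j$, each lying within a member of $\mathcal D$.

Place a copy of $F_j$ on each of these sets. It suffices that one of these copies is present in $R_2$, which is automatic if $F_j$ has no edges. Otherwise, by Theorem~\ref{thm:janson},~\eqref{eq:overlap} with $N=hs$, and~\eqref{eq:second}, the probability that none is present is $e^{-\omega(s)}$, uniformly in the colouring. There are only $r^{hs}$ colourings of $S$, so a union bound completes the proof. All the estimates depend on $\mathcal D$ only through $\delta$.
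\end{proof}

\section{The lower bound in Tur\'an graphs}\label{sec:turan}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}(i)]
Take certificates $(\mathcal F_{j,1},\ldots,\mathcal F_{j,k})$ attaining the maximum in~\eqref{eq:beta}, so that $\beta(\mathcal F_{1,i},\ldots,\mathcal F_{r,i})\geq b$ for every $i$. Let $V_1,\ldots,V_k$ be the parts of $T_k(n)$. By Proposition~\ref{prop:zero}, w.h.p.\ each $G(n,p)[V_i]$ can be coloured so that, for all $j$, no member of $\mathcal F_{j,i}$ appears in colour $j$. Use these colourings together.

A copy of $H_j$ in colour $j$ in $T_k(n)\cup G(n,p)$ would be cut by $V_1,\ldots,V_k$ into parts $W_1,\ldots,W_k$. One of these satisfies $H_j[W_i]\in\mathcal F_{j,i}$. As $T_k(n)$ has no edges inside $V_i$, this graph appears in colour $j$ in $G(n,p)[V_i]$, a contradiction.
\end{proof}

\section{The upper bound in general graphs}\label{sec:general}

We first show that Proposition~\ref{prop:one} extends to several tuples at once.

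\begin{lemma}\label{lem:product}
Fix $\delta>0$, $b\geq 0$ and $r$-tuples $\mathbf F^1,\ldots,\mathbf F^m$ of graphs of order at most $h$, each with $\beta(\mathbf F^t)\leq b$. Suppose that $p>0$ and $np^b\to\infty$, and let $\mathcal D\subseteq([n]^\ell)^m$ satisfy $|\mathcal D|\geq\delta n^{\ell m}$. Then w.h.p., uniformly in $\mathcal D$, for every colouring there is $(x_1,\ldots,x_m)\in\mathcal D$ such that $x_t$ realises $\mathbf F^t$ in $G(n,p)$ for all $t\in[m]$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=1$ being Proposition~\ref{prop:one}. Let $G(n,p)\supseteq R_1\cup R_2$, where $R_1$ and $R_2$ are independent copies of $G(n,p/2)$. For $y\in([n]^\ell)^{m-1}$ put $\mathcal D_y:=\{x:(y,x)\in\mathcal D\}$. Let $\mathcal D'$ be the set of those $y$ such that, for every colouring, some $x\in\mathcal D_y$ realises $\mathbf F^m$ in $R_1$. This set depends only on $R_1$.

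At least a $\delta/2$ proportion of all $y$ satisfy $|\mathcal D_y|\geq\delta n^\ell/2$. By Proposition~\ref{prop:one}, each of them lies outside $\mathcal D'$ with probability $o(1)$, uniformly in $y$. By Markov's inequality, w.h.p.\ $\mathcal D'$ contains at least half of them, and so has density at least $\delta/4$.

Fix such an $R_1$ and apply the induction hypothesis to $\mathcal D'$ and $R_2$. W.h.p., for every colouring, some $y=(x_1,\ldots,x_{m-1})\in\mathcal D'$ has $x_t$ realising $\mathbf F^t$ in $R_2$ for all $t<m$. The definition of $\mathcal D'$ supplies $x_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}(ii)]
Let $h:=\max_jv(H_j)$. List as $\mathbf F^1,\ldots,\mathbf F^m$ all tuples $\mathbf F$ with $\beta(\mathbf F)\leq b$ and $F_j\subseteq H_j$ for each $j$. Let $K$ be the complete $k$-partite graph with parts of size $m\ell$, with its vertices ordered part by part. By Theorem~\ref{thm:supersat}, the embeddings of $K$ in $G_n$ form a set $\mathcal D\subseteq([n]^\ell)^{km}$ whose density is bounded away from $0$.

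Apply Lemma~\ref{lem:product} to $\mathcal D$ and to the list repeated $k$ times. W.h.p., for every colouring there are disjoint sets $U_1,\ldots,U_k$, any two of which are completely joined in $G_n$, with the following property.
\begin{itemize}
\item[$(*)$] For every $i\in[k]$ and every listed tuple $\mathbf F$, there is some $j$ such that $G(n,p)[U_i]$ contains a copy of $F_j$ in colour $j$.
\end{itemize}

Suppose that this event holds, but that some colouring of $G_n\cup G(n,p)$ has no copy of $H_j$ in colour $j$ for any $j$. Take the corresponding sets $U_i$, and let $\mathcal F_{j,i}$ consist of the subgraphs of $H_j$ that have no copy in colour $j$ in $G(n,p)[U_i]$. Then $(\mathcal F_{j,1},\ldots,\mathcal F_{j,k})$ is a certificate of $H_j$-freeness. Indeed, if a partition $W_1,\ldots,W_k$ of $V(H_j)$ had each non-empty $H_j[W_i]$ appearing in colour $j$ in $G(n,p)[U_i]$, then the edges of $G_n$ would join these copies into a copy of $H_j$ in colour $j$.

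By~\eqref{eq:beta}, there are $i\in[k]$ and $\mathbf F\in\mathcal F_{1,i}\times\cdots\times\mathcal F_{r,i}$ with $\beta(\mathbf F)\leq b$. This tuple is on the list, which contradicts $(*)$.
\end{proof}

\section{Concluding remarks}

Proposition~\ref{prop:zero} with one graph in each family, and Proposition~\ref{prop:one} with $\mathcal D=[n]^\ell$, recover the order of magnitude of Kreuter's threshold for $G(n,p)$. Kreuter's theorem also says that, outside some degenerate cases, it is enough for $p$ to differ from $n^{-1/\beta(\mathbf H)}$ by a constant factor. We have not reproved that refinement, and Theorem~\ref{thm:main} does not require it.

In the perturbed setting, a constant factor cannot suffice for every $\mathbf H$, as noted in~\cite{dmt}. For example, $\beta((K_1,K_3);2)=1/2$, while for each fixed $C$ the graph $T_2(n)\cup G(n,Cn^{-2})$ is triangle-free with probability bounded away from $0$. The auxiliary statement~\cite[Theorem 1.19(ii)]{cfh} for Tur\'an graphs, which is phrased with a constant, should therefore be read with $p=\omega(n^{-1/\beta(\mathbf H;k)})$ in such cases. In that form it is contained in Theorem~\ref{thm:explicit}(ii).

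Finally, we mention the recent preprint of Hancock, Hyde and Kupperschmitt~\cite{hhk} on sharp asymmetric vertex-Ramsey properties. We have not seen its proofs, and so have not compared them with ours.

\end{document}
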